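# The classification of nonabelian Hodge graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nabla$ be a meromorphic connection on the Riemann sphere. Its singularities determine a diagram, and hence a Kac–Moody Cartan matrix whenever that diagram is a graph. We determine all graphs that occur, allowing arbitrary ramification. They are the intersection graphs of finite sets of affine lines embedded in the plane. We describe them by means of weighted trees and give a numerical criterion for recognizing them. No condition on subgraphs of bounded size characterizes them.

---

**1.** Let $\nabla$ be an algebraic connection on a Zariski open subset of the complex affine line. At each singular point, the exponential factors of $\nabla$ fall into finitely many Galois orbits, called *Stokes circles*. Boalch and Yamakawa [6], and in general Douçot [9], attach an integer $B_{IJ}$ to each pair of circles $I,J$. The formula is recalled in 1.1.

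The *core diagram* of a finite set of circles has the circles as vertices, with $B_{IJ}$ edges between $I$ and $J$ and $B_{II}/2$ loops at $I$. The full diagram of $\nabla$ is obtained by attaching a leg of type A, possibly empty, to each core vertex. Its Cartan matrix computes the dimension of the moduli space of $\nabla$.

A diagram may have loops or negative multiplicities. If it has neither, we call it a *graph*, so graphs may have multiple edges. A graph that is the core diagram of a finite set of circles is a *nonabelian Hodge graph*. Our purpose is to classify these graphs. The problem belongs to Boalch's programme [3] of organizing moduli spaces of connections by Dynkin diagrams.

**2.** A set of circles is *untwisted* if no fractional exponents occur in it. Untwisted circles at infinity give the *fission graphs*, for which the moduli space contains a quiver variety as an open subset [2], [15].

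Douçot [11] showed that twisted circles give further graphs. He also showed that the multiplicities, suitably rescaled, satisfy ultrametric inequalities, and he characterized the fission graphs by such inequalities. For twisted circles this gives examples and necessary conditions, but not a classification.

**3.** Our first result is geometric. By a *line* we mean a closed subvariety of $\mathbb C^2$ isomorphic to the affine line. It need not have degree one. For distinct lines $C,C'$, let $C\cdot C'$ be the number of their common points, counted with multiplicity. Call a circle $I$ *loopless* if $B_{II}=0$.

**Theorem A.** *There is a bijection $C\mapsto I(C)$ from the lines in $\mathbb C^2$ to the loopless Stokes circles such that*
$$B_{I(C)I(C')}=C\cdot C'\qquad\text{for } C\ne C'.$$

For a non-vertical line, $I(C)$ is the polar part at infinity of $\int y\,dx$ along $C$. For example, the lines $y=x^2$, $y^2=x$, $y^3=x$ give a triangle with multiplicities $3,4,6$.

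**4.** A *weighted tree* is a finite tree $T$ in which each vertex $v$ carries an integer-valued ultrametric $d_v$ on its set of neighbours. If $v_0,v_1,\dots,v_k$ is the path between two distinct vertices, put
$$W(v_0,v_k)=\prod_{i=1}^{k-1}d_{v_i}(v_{i-1},v_{i+1}).$$
The empty product is $1$. Put $W(v,v)=0$.

**Theorem B.** *Let $\Gamma$ be a graph with vertex set $V$ and multiplicities $B_{ij}$. The following are equivalent.*

1. *$\Gamma$ is a nonabelian Hodge graph.*
2. *There are distinct lines $C_i$, $i\in V$, with $B_{ij}=C_i\cdot C_j$ for $i\neq j$.*
3. *There are a weighted tree $T$ and vertices $v_i$ of $T$, not necessarily distinct, with $B_{ij}=W(v_i,v_j)$ for all $i,j\in V$.*

*When these hold, $\Gamma$ is the core diagram of a connection on the affine line. If $\Gamma$ is connected, the connection may be taken irreducible.*

Fission graphs are the case where $T$ is a star and the $v_i$ are leaves. We record two consequences.

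**Corollary 1.** *A triangle with positive multiplicities is a nonabelian Hodge graph if and only if its multiplicities are, in some order,*
$$na,\quad nb,\quad dab,$$
*for positive integers $a,b,d,n$ with $n=1$ or $n\ge d$.*

**Corollary 2.** *A nonabelian Hodge graph in which no multiplicity is a composite number is the core diagram of an untwisted set of circles.*

To our knowledge, the triangle $3,4,6$ and the simply laced case of Corollary 2 are due to Douçot [11]. The triangle $2,2,3$ does not occur, although it can be rescaled to an ultrametric.

**5.** In 4.2 we give a necessary and sufficient condition stated directly in terms of the numbers $B_{ij}$. It yields:

**Theorem C.** *Whether a graph is a nonabelian Hodge graph can be decided in time polynomial in its numbers of vertices and edges, the edges being counted with multiplicity.*

Fission graphs can be recognized by inspecting three vertices at a time. No such test exists in general.

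**Theorem D.** *For every $N\ge3$, there is a graph with $N$ vertices which is not a nonabelian Hodge graph, although all its proper induced subgraphs are.*

Diagrams with loops or negative multiplicities are not classified here.

**6.** Section 1 determines the loopless circles. It expresses the normalized multiplicities as increasing functions of an ultrametric distance, as Heiermann [13] and Bushnell and Henniart [7], [8] do for conductors of tensor products of Galois representations. Theorem A is proved in section 2. Comparisons between connections and plane curves at infinity appear in [14] and [16].

Section 3 proves the equivalences in Theorem B and the two corollaries. Section 4 gives the numerical criterion and proves Theorems C and D. Up to that point, the only substantial result we quote is the Abhyankar–Moh–Suzuki theorem. The connections in Theorem B are constructed in section 5, using the Fourier transform and Stokes data.

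## 1. Stokes circles

We fix notation, and then characterize the loopless circles by their exponents.

**1.1.** Let $\mathcal K=\bigcup_n\mathbb C((x^{-1/n}))$, an algebraic closure of $\mathbb C((x^{-1}))$. The degree of an element of $\mathcal K$ is its largest exponent, with $\deg0=-\infty$. The Galois group multiplies each coefficient by a root of unity, so it preserves degrees.

An *exponential factor at $\infty$* is a finite sum $q=\sum c_\kappa x^\kappa$ over positive rational numbers $\kappa$. Its *exponents* are the $\kappa$ with $c_\kappa\neq0$. A *circle at $\infty$* is the Galois orbit $I$ of such a $q$. Its *ramification* $\beta_I=\beta(I)$ is its cardinality, which is the least common denominator of the exponents. Put $\alpha_I=\beta_I\deg q$, or $\alpha_I=0$ if $q=0$.

Circles at a point $a\in\mathbb C$ are defined in the same way, with $(x-a)^{-1}$ in place of $x$. For circles $I,J$ at the same point, put
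$$A_{IJ}=\sum_{q\in I,\ \tilde q\in J,\ q\ne\tilde q}\deg(q-\tilde q).$$

**Definition** ([6], [9]). The symmetric matrix $B$ is given by
$$B_{IJ}=\begin{cases}
A_{IJ}-\beta_I\beta_J+\delta_{IJ}&\text{if $I,J$ are at $\infty$,}\\
\beta_I(\alpha_J+\beta_J)&\text{if $I$ is at $\infty$ and $J$ is not,}\\
A_{IJ}-\beta_I\beta_J-\alpha_I\beta_J-\alpha_J\beta_I+\delta_{IJ}&\text{if $I,J$ are at the same finite point,}\\
0&\text{if $I,J$ are at different finite points.}
\end{cases}$$

Let $J$ be a circle at a finite point. Since $A_{JJ}\le\alpha_J\beta_J$, we have $B_{JJ}<0$ unless $J=\{0\}$. So there is exactly one loopless circle at each $a\in\mathbb C$, which we denote $O_a$. It satisfies
$$B_{O_aO_b}=0,\qquad B_{O_aI}=\beta_I\quad\text{for $I$ at $\infty$}.\tag{1.1.1}$$
For the rest of this section, all circles are at $\infty$.

**1.2.** Let $I_{>\kappa}$ and $I_{\ge\kappa}$ be the circles obtained from $I$ by keeping only the terms of exponent $>\kappa$ and $\ge\kappa$, respectively. For $I\neq J$, put
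$$\Delta(I,J)=\min\{\deg(q-\tilde q):q\in I,\ \tilde q\in J\},$$
and put $\Delta(I,I)=0$. Then $\Delta(I,J)\le\kappa$ if and only if $I_{>\kappa}=J_{>\kappa}$, so $\Delta$ is an ultrametric.

Choose $q\in I$ and define
$$U_I(\kappa)=-1+\frac1{\beta_I}\sum_{q_1\in I}\max\{\kappa,\deg(q-q_1)\},\qquad\kappa\ge0.$$
This function is independent of $q$, continuous and strictly increasing. Up to the constant $-1$, it is the counterpart of the function $\Sigma_\sigma$ of [7] and [8, 4.1].

**Proposition.**

1. *We have $B_{IJ}-\delta_{IJ}=\beta_I\beta_J\,U_I(\Delta(I,J))$.*
2. *Let $\kappa>0$, let $H$ be $I_{>\kappa}$ or $I_{\ge\kappa}$, and put $m=\beta_H$. Then*
$$U_I(\kappa)=(B_{HH}-1+m\kappa)/m^2.$$
*In particular, $U_I(\kappa)=U_J(\kappa)$ for $\kappa\ge\Delta(I,J)$.*
3. *For distinct $I,J,K$, the numbers $u_{IJ}=B_{IJ}/\beta_I\beta_J$ satisfy $u_{IJ}\le\max\{u_{IK},u_{KJ}\}$.*

*Proof.* For $I=J$, part (1) restates the definition. Suppose $I\ne J$, take $\tilde q\in J$, and choose $q\in I$ nearest to it. For every $q_1\in I$,
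$$\deg(\tilde q-q_1)=\max\{\Delta(I,J),\deg(q-q_1)\}.$$
Summing over $q_1$ and $\tilde q$ gives (1).

The truncation map $I\to H$ is Galois equivariant, so its fibres all have $\beta_I/m$ elements. If $q$ and $q_1$ have the same truncation, then $\max\{\kappa,\deg(q-q_1)\}=\kappa$. Otherwise this maximum is the degree of the difference of the truncations. Hence
$$1+U_I(\kappa)=(\kappa+A_{HH}/m)/m,$$
which is (2).

For (3), let $\kappa=\max\{\Delta(I,K),\Delta(K,J)\}$. Then
$$u_{IJ}\le U_I(\kappa)=U_K(\kappa)=\max\{u_{IK},u_{KJ}\}.\qquad\square$$

Part (3) is Douçot's inequality [11]. Its analogue for Swan exponents is in [7], [8, 4.2], and its analogue for plane branches is in [18].

**1.3.** Let $\kappa$ be an exponent of $I$, and put $m=\beta(I_{>\kappa})$. The *index* of $\kappa$ is the denominator $n$ of $m\kappa$, so that $\beta(I_{\ge\kappa})=mn$. The exponent is *characteristic* if $n>1$.

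**Proposition.** *The circle $I$ is loopless if and only if every characteristic exponent satisfies $m\kappa=1+1/n$.*

*Proof.* For any exponent $\kappa$, put $j=mn\kappa$. This is a positive integer prime to $n$. Let $H=I_{>\kappa}$ and $H'=I_{\ge\kappa}$. Comparing the two expressions for $U_I(\kappa)$ in 1.2 Proposition (2) gives
$$B_{H'H'}-1=n^2(B_{HH}-1)+(n-1)j.\tag{1.3.1}$$
If $H$ is loopless, this reads $B_{H'H'}=(n-1)(j-n-1)$. Starting from the loopless circle $\{0\}$, we see that the condition is sufficient.

Suppose it fails, and let $\kappa$ be the largest characteristic exponent at which it does. Then $H$ is loopless and $j\ne n+1$. Also $j\neq n$, since $j$ is prime to $n>1$.

If $j>n+1$, then $B_{H'H'}\ge1$. By (1.3.1), this inequality persists as the remaining terms are added, so $B_{II}\ge1$.

If $j<n$, then $U_I(\kappa)=(j/n-1)/m^2<0$. The least exponent $\kappa_0$ of $I$ satisfies $\beta_I\kappa_0\ge1$, so
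$$B_{II}\le B_{II}-1+\beta_I\kappa_0=\beta_I^2U_I(\kappa_0)\le\beta_I^2U_I(\kappa)<0.\qquad\square$$

We use the proposition in the following form.

**Corollary.** *Let $I$ be loopless.*

1. *Every truncation of $I$ is loopless. For $\kappa>0$, and $m=\beta(I_{>\kappa})$ or $m=\beta(I_{\ge\kappa})$, we have $U_I(\kappa)=(m\kappa-1)/m^2$.*
2. *Let $\kappa$ be an exponent of $I$ and $m=\beta(I_{>\kappa})$. Either $m\kappa-1$ is a non-negative integer, or $\kappa$ is characteristic of index $n$ and $m\kappa-1=1/n$. In the second case, $U_I(\kappa)=1/(m\cdot mn)$.*
3. *Let $\kappa>0$ be less than every exponent of $I$, and add a non-zero term of exponent $\kappa$. If $\beta_I\kappa-1$ is an integer, the result is loopless of ramification $\beta_I$. If $\beta_I\kappa-1=1/n$, it is loopless of ramification $n\beta_I$.*

For the reduction of a single circle by twists and Fourier transforms, see [10].

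## 2. Lines

This section proves Theorem A. We use the following theorem of Abhyankar and Moh [1] and Suzuki [20].

**Fact.** *If an irreducible polynomial $f\in\mathbb C[x,y]$ defines a line, there exists $g$ with $\mathbb C[f,g]=\mathbb C[x,y]$.*

It follows that every curve $f=c$ is a line, with parameter $g$.

We write $o(1)$ for an element of $\mathcal K$ of negative degree, or for a polynomial in $w$ with such coefficients. By Hensel's lemma, if $w_0$ is a simple root of $R\in\mathbb C[w]$, then $R(w)+o(1)$ has a root $w_0+o(1)$ in $\mathcal K$.

**2.1.** Call the lines $x=a$ *vertical*. Let $C$ be a non-vertical line with irreducible equation $f$, and choose an isomorphism $t\mapsto(X(t),Y(t))$ of the affine line with $C$. Put $\beta=\deg X\ge1$. The ring $\mathbb C[t]$ is finite of rank $\beta$ over $\mathbb C[X]$, so we may take $f$ monic of degree $\beta$ in $y$. Let $y_1,\dots,y_\beta$ be its roots in $\mathcal K$.

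**Lemma.** *The $y_i$ form one Galois orbit. If $h\in\mathbb C[x,y]$ is not divisible by $f$, then*
$$\deg h(x,y_i)=\beta^{-1}\deg_t(h|_C)\ge0.$$
*Moreover, $\deg f_y(x,y_i)=1-1/\beta$.*

*Proof.* The solutions $t_i\in\mathcal K$ of $X(t)=x$ have degree $1/\beta$, so they form one orbit. Since $y_i=Y(t_i)$, the first two assertions follow.

Along $C$, the vectors $(X',Y')$ and $(f_y,-f_x)$ are proportional and nowhere zero. Their ratio is a unit of $\mathbb C[t]$, and so is constant. Thus $f_y|_C$ has degree $\beta-1$ in $t$. $\square$

**2.2.** We show that the terms of exponent $\le-1$ in the $y_i$ can be discarded.

**Proposition.** *We have $\deg(y_i-y_j)>-1$ for $i\ne j$. If $\tilde C$ is another non-vertical line, with roots $\tilde y_j$, then $\deg(y_i-\tilde y_j)>-1$ for all $i,j$.*

*Proof.* There is a unique rational number $\rho$ with
$$\sum_{i=1}^\beta\max\{\rho,\deg(y_1-y_i)\}=0.$$
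Then $f(x,y_1+x^\rho w)=R(w)+o(1)$ for a non-constant $R\in\mathbb C[w]$. Choose $w_0$ with $R'(w_0)\neq0$, and put $c=R(w_0)$. The polynomial $f-c$ has a root $\eta=y_1+x^\rho(w_0+o(1))$, and $\deg f_y(x,\eta)=-\rho$.

Now $f-c$ defines a line and has degree $\beta$ in $y$. So $-\rho=1-1/\beta$, by 2.1 Lemma. Applying the same lemma to $f$, we obtain
$$\sum_{i\ne1}\max\{\rho,\deg(y_1-y_i)\}=-\rho=\deg f_y(x,y_1)=\sum_{i\ne1}\deg(y_1-y_i).$$
Therefore $\deg(y_1-y_i)\ge\rho>-1$ for every $i\ne1$.

If $\deg(y_1-\tilde y_j)\le-1$, the first assertion gives
$$\deg f(x,\tilde y_j)\le-1+\deg f_y(x,y_1)<0.$$
This contradicts 2.1 Lemma applied to $\tilde C$. $\square$

Let $q_i$ be the exponential factor whose derivative consists of the terms of $y_i$ of exponent $>-1$. By the proposition, the $q_i$ are distinct, so they form a circle $I=I(C)$ of ramification $\beta$. Distinct lines give distinct circles.

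Passing from the roots to their exponential factors raises the degree of each difference by $1$. Hence
$$A_{II}=\beta(\beta-1)+\sum_i\deg f_y(x,y_i)=\beta^2-1,$$
and $I$ is loopless. Similarly,
$$B_{I(C)I(\tilde C)}=\sum_j\deg f(x,\tilde y_j)=\deg_t(f|_{\tilde C})=C\cdot\tilde C.$$

To the vertical line $x=a$ we assign the circle $O_a$. By (1.1.1), the formula of Theorem A then holds for all pairs of distinct lines.

**2.3.** It remains to prove surjectivity.

**Proposition.** *Every loopless circle at $\infty$ is of the form $I(C)$.*

*Proof.* Let $q$ belong to the given circle $I$. We approximate $q$ one term at a time.

At each stage we have generators $f,g$ of $\mathbb C[x,y]$, with $f$ monic of degree $m$ in $y$. We also have a root $y_1$ of $f$, with exponential factor $q_1$. We stop if $q_1=q$. Otherwise we put $\kappa=\deg(q-q_1)$, and require:

- (a) the circle $I_{>\kappa}$ has ramification $m$;
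- (b) if $m=1$ then $g=x$, while if $m>1$ then $\deg_yg=m/n'$, where $n'$ is the index of the least characteristic exponent of $I_{>\kappa}$.

We begin with $f=y$ and $g=x$.

Put $\rho=\kappa-1$. By (a), the part of $y_1$ with exponents $>\rho$ has $m$ conjugates. So no other root $\eta$ of $f$ satisfies $\deg(\eta-y_1)\le\rho$. No root of $g$ does so either, since $\deg_yg<m$. By 2.1 Lemma, there are non-zero constants $c_1,c_2$ such that
$$f(x,y_1+x^\rho w)=x^{\kappa-1/m}(c_1w+o(1)),\qquad g(x,y_1+x^\rho w)=x^{1/m}(c_2+o(1)).$$

Let $w_0\neq0$ be the leading coefficient of the derivative of $q-q_1$. The exponents of $q_1$ lie in $m^{-1}\mathbb Z$, so 1.3 Corollary leaves two cases.

Suppose first that $m\kappa-1=j$ is a non-negative integer. Replace $(f,g)$ by $(f-ag^j,g)$, where $a=c_1w_0/c_2^j$. If $m>1$, then $\kappa<(n'+1)/m$, so $j<n'$. By (b), the new $f$ is therefore monic of degree $m$ in $y$. This also holds when $m=1$.

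Suppose next that $m\kappa-1=1/n$ with $n>1$. Replace $(f,g)$ by $(f^n-ag,f)$, where $a=(c_1w_0)^n/c_2$. The new $f$ is monic of degree $mn$ in $y$.

In both cases the new pair generates $\mathbb C[x,y]$, and the new $f$ has a root $y_1+x^\rho(w_0+o(1))$. The exponential factor of this root agrees with $q$ in all exponents $\ge\kappa$. Its ramification is the new value of $\deg_yf$, which equals $\beta(I_{\ge\kappa})$. Hence (a) and (b) continue to hold.

The successive values of $\kappa$ are decreasing positive multiples of $1/\beta_I$, so the process stops. $\square$

Theorem A is now proved.

## 3. Trees

Theorem A gives the equivalence of (1) and (2) in Theorem B. We show that (3) implies (2) and that (1) implies (3).

**3.1.** The next construction rests on the multiplicativity of degrees under composition of triangular automorphisms, familiar from [12].

**Proposition.** *Let $T$ be a weighted tree. There are polynomials $f_v$, indexed by its vertices, such that every curve $f_v=c$ is a line. For $v\ne v'$, the restriction of $f_{v'}$ to this line has degree $W(v,v')$.*

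*Proof.* Fix a vertex $v$. For each $k\ge1$, the condition $d_v(w,w')<k$ is an equivalence relation on the neighbours of $v$. Number its classes $0,1,2,\dots$. Let $P_{v,w}(t)$ be the polynomial without constant term in which the coefficient of $t^k$ is twice the number of the class of $w$. For $w\neq w'$, the difference $P_{v,w'}-P_{v,w}$ has degree $d_v(w,w')$. Its leading coefficient has absolute value at least $2$.

Choose a root $z$. Put $f_z=x$, and $f_w=y+P_{z,w}(x)$ for each neighbour $w$ of $z$. Working outwards, define the remaining polynomials so that
$$f_{w'}=f_w+(P_{v,w'}-P_{v,w})(f_v)$$
for any two neighbours $w,w'$ of a vertex $v$. Any two adjacent vertices then give generators of $\mathbb C[x,y]$.

Take a path $v_0,\dots,v_k$, and let $\phi_i$ be the restriction of $f_{v_i}$ to the line $f_{v_0}=c$. Then $\phi_0=c$, the function $\phi_1=t$ is a parameter, and
$$\phi_{i+1}=\phi_{i-1}+Q_i(\phi_i).$$
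Here $Q_i$ has degree $d_{v_i}(v_{i-1},v_{i+1})$ and leading coefficient of absolute value at least $2$.

Suppose that $\phi_i$ is non-constant and that $\lim_{t\to\infty}|\phi_{i-1}/\phi_i|\le1$. This is true for $i=1$. Since $\lim|Q_i(\phi_i)/\phi_i|\ge2$, the leading term of $Q_i(\phi_i)$ is not cancelled. So $\deg\phi_{i+1}=\deg Q_i\cdot\deg\phi_i$ and $\lim|\phi_i/\phi_{i+1}|\le1$. The result follows by induction. $\square$

Given vertices $v_i$ as in (3), choose distinct constants $c_i$. The lines $f_{v_i}=c_i$ then satisfy (2).

**3.2.** We next arrange the loopless circles in a tree. Call a loopless circle $I$ at $\infty$ *reduced* if $1/\beta_I$ is not one of its exponents.

We use the following consequence of 1.3. Suppose $I$ is loopless and has an exponent $\kappa$ with $m\kappa=1$, where $m=\beta(I_{>\kappa})$. No characteristic exponent can follow $\kappa$, because the next one would exceed $1/m$. So $\beta_I=m$ and $I$ is not reduced.

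If $I,J$ are distinct reduced circles, then $\Delta(I,J)$ is an exponent of one of them. It follows from 1.3 Corollary that $B_{IJ}>0$.

Let $\mathcal T$ consist of the reduced circles and one further element $*$, for which we put $B_{*I}=\beta_I$ and $B_{**}=0$. For a loopless $I$ at $\infty$, let $I^\circ\in\mathcal T$ be obtained by deleting the term of exponent $1/\beta_I$. This leaves the ramification unchanged. Put $O_a^\circ=*$.

**Lemma 1.** *For all loopless circles $I,J$, we have $B_{IJ}=B_{I^\circ J^\circ}$.*

*Proof.* By (1.1.1), we may take $I,J$ distinct and at $\infty$. Note that $U_I(1/\beta_I)=0$. If $I^\circ=J^\circ$, then $\Delta(I,J)=1/\beta_I$ and both sides vanish.

Otherwise $B_{I^\circ J^\circ}>0$, so $\Delta(I^\circ,J^\circ)$ exceeds both $1/\beta_I$ and $1/\beta_J$. It therefore equals $\Delta(I,J)$, and 1.2 Proposition applies. $\square$

We make $\mathcal T$ into a tree with root $*$ by giving each reduced circle $I$ a parent $I^-$. If $\beta_I=1$, put $I^-=*$. Otherwise let $\kappa$ be the least characteristic exponent of $I$, let $n(I)$ be its index, and put $I^-=I_{>\kappa}$. This circle is reduced, of ramification $\beta_I/n(I)$. In both cases, using 1.3 Corollary in the second,
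$$B_{II^-}=1.\tag{3.2.1}$$

**Lemma 2.** *Let $I$ be reduced, with $H=I^-\ne*$. If $J\in\mathcal T$ is neither $H$ nor a descendant of $H$, then $B_{IJ}=n(I)B_{HJ}$.*

*Proof.* This is clear for $J=*$, so let $J$ be a circle. Put $m=\beta_H$ and $n=n(I)$.

Suppose that $\Delta(H,J)<2/m$. All exponents of $H$ are at least $2/m$, so $H=J_{\ge2/m}$. The next exponent of $J$ is either $1/m$ or characteristic. The first is impossible because $J$ is reduced, and the second would make $J$ a descendant of $H$. Thus
$$\Delta(H,J)\ge2/m>(n+1)/mn=\Delta(H,I).$$
Consequently $\Delta(I,J)=\Delta(H,J)$. Applying 1.2 Proposition (1) with the function $U_J$, we get $B_{IJ}/\beta_I=B_{HJ}/\beta_H$. $\square$

**3.3.** The numbers $B_{IJ}$ themselves provide the weights.

**Proposition.**

1. *On the set of neighbours of any vertex of $\mathcal T$, the function $B$ is an integer-valued ultrametric.*
2. *For a path $I_0,\dots,I_k$ in $\mathcal T$, with $k\ge1$, we have $B_{I_0I_k}=\prod_{i=1}^{k-1}B_{I_{i-1}I_{i+1}}$.*

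*Proof.* The values of $B$ on distinct vertices are positive by 3.2, and are integers by Theorem A. The neighbours of $*$ have ramification $1$, so (1) holds there by 1.2 Proposition (3).

Let $H\neq*$ have ramification $m$. Give each child $I$ of $H$ the *level* $n(I)\ge2$, and give $H^-$ the level $1$. By 3.2 Lemma 2 and (3.2.1), we have $B_{IH^-}=n(I)$.

Let $I,J$ be distinct children, of levels $n\le n'$. Then $\Delta(I,J)\le(n+1)/mn$, with equality if $n<n'$. Hence
$$B_{IJ}\le(mn)(mn')/(m^2n)=n',$$
again with equality if $n<n'$.

So the value of $B$ on two neighbours of $H$ is at most the larger level, and equals it when the levels differ. This gives the ultrametric inequality for any triple whose levels are not all equal. Three children of the same level have the same ramification, and 1.2 Proposition (3) covers that case.

Part (2) is (3.2.1) when $k=1$, and is trivial when $k=2$. Let $k\ge3$. After reversing the path if necessary, we have $I_1=I_0^-$ and $I_2=I_1^-$. By 3.2 Lemma 2,
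$$B_{I_0I_k}=n(I_0)B_{I_1I_k},\qquad B_{I_0I_2}=n(I_0).$$
Induction on $k$ finishes the proof. $\square$

Given finitely many loopless circles $I_i$, let $T$ be the subtree of $\mathcal T$ spanned by the $I_i^\circ$, weighted by $B$. By 3.2 Lemma 1, it satisfies condition (3) of Theorem B. The three conditions are therefore equivalent.

**3.4.** We deduce the two corollaries.

*Proof of Corollary 1.* Take three distinct vertices of a weighted tree, and let $z$ be the vertex common to the three paths joining them. If $z$ is one of the three, the multiplicities have the form $a,b,dab$.

Otherwise, the three relevant values of $d_z$ are $\delta,\delta,d$, with $d\le\delta$. Let $c,a,b$ be the values of $W$ between $z$ and the three vertices, in suitable order. The multiplicities are then $c\delta a$, $c\delta b$, $dab$, and we take $n=c\delta$.

Conversely, any positive integer is the weight of a path with one interior vertex. So both configurations can be built with arbitrary $a,b,d$, taking $c=1$ and $\delta=n$ in the second. $\square$

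*Proof of Corollary 2.* Take $T$ as in Theorem B, with every leaf among the $v_i$. Call a vertex $v$ *active* if $d_v$ takes a value greater than $1$. By the ultrametric inequality, every neighbour $w$ of an active vertex $v$ satisfies $d_v(w,w')>1$ for some $w'$. Two active vertices would thus lie on a path between leaves, each contributing a factor greater than $1$. This would give a composite multiplicity.

So there is a vertex $z$ such that no other vertex is active. Then $W(z,v)=1$ for all $v\ne z$, and $W$ is an ultrametric on the vertices other than $z$. We may therefore replace $T$ by a star with centre $z$. The construction of 3.1 now gives lines $x=c$ and $y+P(x)=c$, whose circles are untwisted. $\square$

## 4. Numerical conditions

We give the criterion behind Theorem C, and then prove Theorem D.

**4.1.** In condition (3) of Theorem B, we have $B_{ij}=0$ exactly when $v_i=v_j$. So non-adjacent vertices of a nonabelian Hodge graph have the same row in $B$. If a graph has this property, deleting one of two non-adjacent vertices does not affect whether it is a nonabelian Hodge graph.

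We therefore assume that $\Gamma$ has at least two vertices and that $B_{ij}>0$ for $i\neq j$. Choose any vertex $0$, let $V'=V\smallsetminus\{0\}$, and put
$$\beta_i=B_{0i},\qquad u_{ij}=B_{ij}/\beta_i\beta_j,\qquad i,j\in V'.$$

By the Fact of section 2, any line can be made vertical by an automorphism of the plane. Theorem A then shows that $\Gamma$ is a nonabelian Hodge graph if and only if there are loopless circles $I_i$ at $\infty$ with
$$\beta(I_i)=\beta_i,\qquad B_{I_iI_j}=B_{ij},\qquad i,j\in V'.\tag{4.1.1}$$
This requires $u$ to be an ultrametric on $V'$.

When $u$ is an ultrametric, we call its closed balls *clusters*. Let $u_S$ be the diameter of a cluster $S$. The *children* of $S$ are its maximal proper subclusters. If $S\ne V'$, write $S^+$ for its parent. For $S=V'$, we read $u_{S^+}$ as $\infty$.

**4.2.** The remaining conditions are arithmetic.

**Theorem.** *The graph $\Gamma$ is a nonabelian Hodge graph if and only if $u$ is an ultrametric and each cluster $S$ can be given positive integers $l_S\mid m_S$ satisfying the following conditions.*

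- (a) *We have $l_{V'}=1$, and $m_{\{i\}}=\beta_i$ for $i\in V'$.*
- (b) *If $|S|\ge2$, then $m_S^2u_S$ is an integer or the reciprocal of an integer. Let $n_S$ be its denominator. Every child $S'$ of $S$ has $l_{S'}=m_Sn_S$, except that one child may instead have $l_{S'}=m_S$.*
- (c) *If $l_S\ne m_S$, then $u_S<1/(l_Sm_S)<u_{S^+}$.*

*Proof.* Suppose we have circles as in (4.1.1). Let $\kappa_S$ be the largest value of $\Delta(I_i,I_j)$ for $i,j\in S$. For any $i\in S$, put
$$m_S=\beta\big((I_i)_{>\kappa_S}\big),\qquad l_S=\beta\big((I_i)_{\ge\kappa_{S^+}}\big),$$
with $l_{V'}=1$. These numbers are independent of $i$, and they satisfy $l_S\mid m_S$ and (a).

If $|S|\ge2$, then $u_S=U_{I_i}(\kappa_S)$, so $m_S^2u_S=m_S\kappa_S-1$. The children of $S$ correspond to the different circles $(I_i)_{\ge\kappa_S}$, $i\in S$. At most one of these has no term of exponent $\kappa_S$. So (b) follows from 1.3 Corollary.

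Suppose $l_S\neq m_S$. At the characteristic exponents strictly between $\kappa_{S^+}$ and $\kappa_S$, the ramification passes through a chain $l_S=k_0<k_1<\dots<k_s=m_S$. The values of $U_{I_i}$ at these exponents are the numbers $1/(k_{j-1}k_j)$. Hence
$$u_S<\frac1{k_{s-1}k_s}\le\frac1{l_Sm_S}\le\frac1{k_0k_1}<u_{S^+},$$
which is (c).

Conversely, suppose the integers are given. We construct exponential factors by descending through the clusters. On reaching $S$, we have a loopless factor of ramification $l_S$ and a number $\kappa_{S^+}$. All exponents of the factor are at least $\kappa_{S^+}$, and its function $U$ takes the value $u_{S^+}$ there. We start at $V'$ with the factor $0$ and $\kappa_{S^+}=\infty$.

If $l_S\ne m_S$, add the term $x^\kappa$ with $\kappa=1/l_S+1/m_S$. We have
$$(l_S\kappa-1)/l_S^2=1/(l_Sm_S)<u_{S^+},$$
so $\kappa<\kappa_{S^+}$. By 1.3 Corollary, the result is loopless of ramification $m_S$. If $l_S=m_S$, add nothing. When $S=\{i\}$, the factor now obtained defines $I_i$.

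When $|S|\ge2$, define $\kappa_S$ by $(m_S\kappa_S-1)/m_S^2=u_S$. By (c) and the inequality $u_S<u_{S^+}$, this number is less than $\kappa_{S^+}$ and less than every exponent used so far. For each child $S'$, add a term $c_{S'}x^{\kappa_S}$. We take the $c_{S'}$ to be distinct positive real numbers, except that the exceptional child in (b), if there is one, receives $0$. By (b) and 1.3 Corollary, the resulting factor is loopless of ramification $l_{S'}$, and the construction continues.

Let $i,j$ lie in different children of $S$. Their factors agree above $\kappa_S$, while the coefficients of $x^{\kappa_S}$ have different absolute values. So $\Delta(I_i,I_j)=\kappa_S$, and $B_{I_iI_j}=\beta_i\beta_ju_S=B_{ij}$. Thus (4.1.1) holds. $\square$

*Proof of Theorem C.* The reduction in 4.1 and the ultrametric test take polynomial time. There are fewer than $2|V|$ clusters. The integers $l_S,m_S$ must divide $\beta_i$ for $i\in S$, so they are bounded by the number of edges.

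Working upwards from the singletons, list for each $S$ the values of $l_S$ for which the conditions can be met on $S$ and its subclusters, leaving aside the condition $l_{V'}=1$. To do this, one tries each pair $(l_S,m_S)$ and each choice of exceptional child, and consults the lists for the children. The graph is a nonabelian Hodge graph exactly when $1$ is on the list for $V'$. $\square$

**4.3.** For Theorem D we need one property of weighted trees. A *centre* of four distinct vertices is a vertex lying on all six paths between them.

**Lemma.** *Suppose four distinct vertices of a weighted tree have no centre. They can be numbered so that the numbers $W_{ij}=W(v_i,v_j)$ satisfy*
$$W_{13}W_{24}=W_{14}W_{23}=\lambda\,W_{12}W_{34},$$
*with $\lambda=1$ or $\lambda\ge2$.*

*Proof.* As there is no centre, we can number the vertices so that the paths $[v_1,v_2]$ and $[v_3,v_4]$ are disjoint. Let $[z,z']$ be the shortest path from the first to the second. Let $w_1,w_2,w$ be the neighbours of $z$ in the directions of $v_1,v_2,z'$, and put
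$$\lambda_z=\frac{d_z(w_1,w)\,d_z(w_2,w)}{d_z(w_1,w_2)}.$$
If $v_i=z$, the factors involving $w_i$ are omitted. Define $\lambda_{z'}$ similarly. The required identities hold with $\lambda=\lambda_z\lambda_{z'}W(z,z')^2$.

If some $v_i=z$, then $\lambda_z$ is an integer. Otherwise, if the two factors in the numerator differ, $\lambda_z$ is the smaller one. If both equal $\delta$, then $\lambda_z\ge\delta$, with $\lambda_z=1$ when $\delta=1$. So $\lambda_z$ is $1$ or at least $2$. The same holds for $\lambda_{z'}$, and hence for $\lambda$. $\square$

**4.4.** We prove Theorem D. For $N=3$, take the triangle $2,2,3$. It is excluded by Corollary 1, while every graph on two vertices occurs.

Let $N=k+2$ with $k\ge2$. Choose primes $p_1>\dots>p_k$, with product $P$, and put
$$d_j=P^2+(P/p_j)^2.$$
Then $P^2<d_1<\dots<d_k<2P^2$. The prime $p_j$ does not divide $d_j$, but $p_j^2$ divides $d_l$ for every $l\neq j$. Let $\Gamma$ have vertices $0,1,\dots,k+1$, with
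$$B_{ij}=d_j\quad(0\le i<j\le k),\qquad B_{i,k+1}=P^2\quad(0\le i\le k).$$

**Proposition.** *The graph $\Gamma$ is not a nonabelian Hodge graph, but it becomes one on deleting any vertex.*

*Proof.* If we delete $k+1$, the remaining multiplicities form an ultrametric, which is realized by a star. The vertices $0$ and $1$ are interchangeable, so suppose we delete $j$ with $1\le j\le k$. On the remaining vertices, put
$$\delta_{il}=d_l/p_j^2\quad(i<l\le k),\qquad\delta_{i,k+1}=P^2/p_j.$$
Since $d_l/p_j^2<2P^2/p_j^2\le P^2/p_j$, this is an integer-valued ultrametric. Place it at the centre of a star. On each arm except that of $k+1$, insert a vertex whose two neighbours are at distance $p_j$. The leaves of this weighted tree realize the subgraph.

Now suppose that $\Gamma$ is realized by vertices $v_i$ of a weighted tree. These vertices are distinct. For $2\le j<l\le k+1$, the three products attached to $v_0,v_1,v_j,v_l$ are proportional to $d_1,d_j,d_j$. As $1<d_j/d_1<2$, these four vertices have a centre, by 4.3 Lemma. The centre is determined by $v_0,v_1,v_j$, and also by $v_0,v_1,v_l$. So it is the same vertex $z$ for all $j,l$, and every path between two of the $v_i$ passes through $z$.

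If $v_0\neq z$, then $W(v_0,z)$ divides $d_1,\dots,d_k$ and $P^2$, so it equals $1$. The same holds for $v_1$. No multiplicity of $\Gamma$ is $1$, so none of $v_0,v_1,v_{k+1}$ equals $z$. The ultrametric inequality for $d_z$, in the directions of these three vertices, now gives
$$d_1=B_{01}\le\max\{B_{0,k+1},B_{1,k+1}\}=P^2.$$
This is a contradiction. $\square$

Induced subgraphs of nonabelian Hodge graphs are again nonabelian Hodge graphs, so Theorem D follows.

## 5. Connections

We prove the last two assertions of Theorem B. Let $\Theta$ be a finite set of circles at $\infty$. A connection on the affine line has *class $\Theta$* if its exponential factors at $\infty$ are the elements of the circles in $\Theta$, each occurring once.

After a general linear change of coordinates, none of the lines in Theorem B (2) is vertical. So every nonabelian Hodge graph is the core diagram of a set $\Theta$ of loopless circles at $\infty$.

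**5.1.** We first treat a single circle. We quote the stationary phase formula [17], [19] and the Fourier invariance of the diagram [9].

**Fact.** *There is a permutation $I\mapsto\hat I$ of the circles at $\infty$ of degree greater than $1$, with $\beta_{\hat I}=\alpha_I-\beta_I$ and $B_{\hat I\hat I}=B_{II}$. The Fourier transform gives a bijection between isomorphism classes of connections of class $\{I\}$ and those of class $\{\hat I\}$.*

**Lemma.** *If $I$ is a loopless circle at $\infty$, there is a connection of class $\{I\}$.*

*Proof.* We use induction on $\beta_I$. If $\beta_I=1$, a connection of rank one suffices.

Otherwise, twisting by a rank one connection removes the terms above the largest characteristic exponent. This does not change $B_{II}$. By 1.3 Proposition, $I$ then has degree $1+1/n$ for some $n\ge2$. So $\hat I$ is loopless of ramification $\beta_I/n$, and the inductive hypothesis applies to it. $\square$

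Taking direct sums, we obtain a connection of class $\Theta$.

**5.2.** We deform this direct sum to an irreducible connection. Let $E_I$ be the vector space with basis $I$, and put $E=\bigoplus_{I\in\Theta}E_I$. We use the description of connections by Stokes data [5], [6].

**Fact.** *There are a coset $H$ of the diagonal torus of $\mathrm{GL}(E)$, consisting of monomial matrices that preserve each $E_I$, and unipotent subgroups $G_1,\dots,G_s$, with the following properties. Put*
$$\mathcal Y=\{(h,g_1,\dots,g_s)\in H\times G_1\times\dots\times G_s:\ hg_s\cdots g_1=1\}.$$

1. *Each $\mathrm{Lie}\,G_i$ is spanned by elementary matrices. The parts of these Lie algebras in the block $\mathrm{Hom}(E_J,E_I)$ have total dimension $A_{IJ}$.*
2. *Connections of class $\Theta$ are classified by the orbits of the diagonal torus on $\mathcal Y$, compatibly with direct sums. Subconnections correspond to subsets $\Theta'\subset\Theta$ for which $\bigoplus_{J\in\Theta'}E_J$ is stable under all the $g_i$.*
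3. *The product map $H\times\prod G_i\to\mathrm{GL}(E)$ is a submersion at every point of $\mathcal Y$.*

Property (3) holds because $\mathrm{GL}(E)$ acts freely on the quasi-Hamiltonian fission space of [5], so its moment map is a submersion.

**Proposition.** *If the core diagram of $\Theta$ is a connected graph, there is an irreducible connection of class $\Theta$.*

*Proof.* The direct sum in 5.1 gives a block diagonal point $\xi\in\mathcal Y$. By (3), $\mathcal Y$ is smooth. Let $\mathcal Y_0$ be its irreducible component through $\xi$.

The torus of block scalar matrices fixes $\xi$, so the differential of the product map at $\xi$ respects the off-diagonal blocks. By (1) and (3), the part of $T_\xi\mathcal Y$ belonging to $\mathrm{Hom}(E_J,E_I)$, for $I\ne J$, has dimension
$$A_{IJ}-\beta_I\beta_J=B_{IJ}.$$

Let $\Theta'$ be a non-empty proper subset of $\Theta$. By connectedness, $B_{IJ}>0$ for some $J\in\Theta'$ and $I\notin\Theta'$. So the $\mathrm{Hom}(E_J,E_I)$-block of some $g_i$ is not identically zero on $\mathcal Y_0$. The points of $\mathcal Y_0$ at which $\Theta'$ defines a subconnection therefore form a proper closed subset.

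There are only finitely many $\Theta'$, so these subsets do not cover $\mathcal Y_0$. Any point outside them gives an irreducible connection. $\square$

The proof of Theorem B is complete.
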